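\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newcommand\sA{{\mathcal A}}
\newcommand\sB{{\mathcal B}}
\newcommand\sC{{\mathcal C}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sL{{\mathcal L}}
\newcommand\sM{{\mathcal M}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sT{{\mathcal T}}
\newcommand\sU{{\mathcal U}}
\newcommand\sV{{\mathcal V}}
\newcommand\sZ{{\mathcal Z}}
\newcommand\HH{{\mathbf H}}

\begin{document}
\title{Horrocks Correspondence via Fitting's Lemma}
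\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Malaspina and Rao that a vector bundle without ACM summands on a smooth ACM variety
is determined by its Horrocks data bundle and its modules of socle elements. The proof uses one extension class and Fitting's
lemma. We also determine which finite families of modules of socle elements come from a bundle, and deduce the
correspondences on quadrics and on the Veronese surface.
\end{abstract}

\section*{Introduction}

Horrocks (\cite{Ho}) classified vector bundles on projective space, up to sums of line bundles, by complexes of free modules
which carry their intermediate cohomology. A derived category version is due to Walter (\cite{Wa}), and a version for coherent
sheaves to Coand\u{a} (\cite{Co}). On other arithmetically Cohen-Macaulay (ACM) varieties such a complex no longer determines
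the bundle. The missing invariants were found by Malaspina and Rao, first on the quadric surface (\cite{M-R1}) and then on
every smooth ACM variety (\cite{M-R2}). They attach to a bundle $\sE$ a map $\beta:\sF\to\sE$ from a ``Horrocks data bundle'',
a relative of the approximations of Auslander and Buchweitz (\cite{A-B}). Their isomorphism theorem (\cite{M-R2}, Theorem 1.10;
we use the numbering of the arXiv version) says that a bundle $\sE$ without ACM summands is determined by $\sF$ and by the
kernels of $H^1_*(\sF\otimes\sB^\vee)\to H^1_*(\sE\otimes\sB^\vee)$ for suitable ACM bundles $\sB$.

The proof in \cite{M-R2}, which is the only one we know of, has two stages. Two bundles $\sE,\sE'$ with the same invariants are
embedded in ACM bundles $\sA_{\sE},\sA_{\sE'}$, and the vanishing of an obstruction gives a morphism between the two embeddings.
This morphism is then tensored with the dual of each indecomposable summand of $\sA_{\sE'}$. A mapping cone argument on the
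resulting cohomology diagrams splits $\sA_{\sE}\to\sA_{\sE'}$ summand by summand, so that $\sE\to\sE'$ is onto, and ranks are
compared.

In this paper we remove the second stage. The obstruction is still that of \cite{M-R2}, Proposition 1.9, but we read it off
the single sequence $0\to\sF\to\sE\oplus\sP^0\to\sA_{\sE}\to0$, where $\sP^0$ is a sum of line bundles $\sO_X(a)$. It is then
visible that the maps $\sE\to\sE'$ and $\sE'\to\sE$ so obtained are inverse to each other on intermediate cohomology, and
Fitting's lemma makes them isomorphisms. The bundles $\sA_{\sE}$ and $\sA_{\sE'}$ are never compared, and $\sF$ need not be
minimal. Fitting's lemma is a classical tool: it underlies Atiyah's Krull--Schmidt theorem for sheaves (\cite{At}), and our use
of it is modelled on the standard proof that minimal morphisms are unique (\cite{A-R-S}, I.2).

The isomorphism theorem is proved at the start of Section 1. Lemmas \ref{acm} and \ref{fitting} and Theorem \ref{iso} make up the
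whole proof, and no result of \cite{Ho} or \cite{M-R2} is used. The rest of the paper recovers the other parts of the
correspondence. In Section 1 we treat the companion theorem for a given homomorphism, and we decide which kernels can occur for a
finite set of ACM bundles, a question raised in the introduction of \cite{M-R2}. Section 2 specializes to quadrics, and the
last section to the Veronese surface.

\section{Horrocks Data on ACM Varieties}

Throughout, $X$ is a smooth ACM projective variety of dimension $n\geq2$ over a field $k$. (On a curve all bundles are ACM and
the isomorphism theorem is empty.) For a vector bundle $\sE$ we write
$$H^i_*(\sE)=\bigoplus_{d\in\mathbb Z}H^i(X,\sE(d)),\qquad \HH(\sE)=\bigoplus_{i=1}^{n-1}H^i_*(\sE).$$
The bundle is ACM if $\HH(\sE)=0$, and free if it is a sum of line bundles $\sO_X(a)$. Free bundles are ACM. For a map
$\beta:\sF\to\sE$ and a bundle $\sB$, put
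$$V_\beta(\sB)=\ker\,[H^1_*(\sF\otimes\sB^\vee)\to H^1_*(\sE\otimes\sB^\vee)].$$
In degree $d$ this is the kernel of the push-out map $\beta_*:\Ext^1(\sB(-d),\sF)\to\Ext^1(\sB(-d),\sE)$. It is additive in
$\sB$, and twisting $\sB$ only shifts its grading.

\begin{definition}\label{data}
A Horrocks data bundle is a bundle $\sF$ with an exact sequence
\begin{equation}\label{res}
0\to\sF\xrightarrow{\iota}\sP^0\to\sP^1\to\dots\to\sP^{n-1}\to0
\end{equation}
in which the $\sP^j$ are free. A Horrocks datum $(\sF,\beta)$ for $\sE$ consists of such an $\sF$ and a map $\beta:\sF\to\sE$
with $\HH(\beta)$ bijective.
\end{definition}

The definition in \cite{M-R2} starts from a bounded above complex of finitely generated graded free modules whose cohomology
has finite length and lies in degrees $1,\dots,n-1$. Its terms in degrees $\geq n$ split off as part of an exact free complex,
and sheafifying the rest gives (\ref{res}). Conversely, one applies $H^0_*$ to (\ref{res}) and splices with a free resolution of
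$H^0_*(\sF)$. So the two definitions agree.

We break (\ref{res}) into short exact sequences of bundles $0\to\sZ^j\to\sP^j\to\sZ^{j+1}\to0$, with $\sZ^0=\sF$ and
$\sZ^{n-1}=\sP^{n-1}$. Given a Horrocks datum for $\sE$, define $\sA_{\sE}$ by
\begin{equation}\label{e}
0\to\sF\xrightarrow{(\beta,\iota)}\sE\oplus\sP^0\to\sA_{\sE}\to0 .
\end{equation}
Thus $\sA_{\sE}$ is the push-out of $\beta$ and $\iota$. It is the middle term of the sequence
$0\to\sE\to\sA_{\sE}\to\sZ^1\to0$, called the $\gamma$-sequence in \cite{M-R2}, and in particular it is a bundle.
Let $e\in\Ext^1(\sA_{\sE},\sF)$ be the class of (\ref{e}). Applying $\Hom(-,\sM)$ to (\ref{e}) shows that for any map
$\alpha:\sF\to\sM$,
\begin{equation}\label{key}
\alpha_*e=0\iff \alpha=\sigma\beta+u\iota\ \text{ for some }\sigma:\sE\to\sM,\ u:\sP^0\to\sM .
\end{equation}

\begin{lemma}\label{acm}
The bundle $\sA_{\sE}$ is ACM.
\end{lemma}
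\begin{proof}
We have $H^{n-1}_*(\sZ^1)\cong\dots\cong H^1_*(\sZ^{n-1})=0$, so $\iota$ is injective on $H^n_*$. Hence $(\beta,\iota)$ is
bijective on $H^i_*$ for $1\leq i\leq n-1$ and injective on $H^n_*$. Now take cohomology in (\ref{e}).
\end{proof}

\begin{lemma}\label{fitting}{\bf(Fitting)}
If $\sE$ has no ACM summands, then every endomorphism $\theta$ of $\sE$ with $\HH(\theta)=1$ is an automorphism.
\end{lemma}
\begin{proof}
Since $\End(\sE)$ is finite-dimensional, $\theta^mq(\theta)=0$ for some $m\geq0$ and some $q\in k[t]$ with $q(0)\neq0$. As $t^m$ and
$q$ are coprime, $\sE=\ker\theta^m\oplus\ker q(\theta)$. On $\HH(\ker\theta^m)$ the map $\theta^m$ acts both as zero and as the
identity. So the summand $\ker\theta^m$ is ACM, and hence zero. Therefore $q(\theta)=0$, and $\theta$ is invertible because
$q(0)\neq0$.
\end{proof}

We can now prove Theorem 1.10 of \cite{M-R2}, for a Horrocks data bundle which need not be minimal.

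\begin{theorem}\label{iso}{\bf(Isomorphism theorem)}
Let $(\sF,\beta)$ and $(\sF,\beta')$ be Horrocks data for bundles $\sE$ and $\sE'$ without ACM summands. Suppose that
$V_\beta(\sB)=V_{\beta'}(\sB)$ for each non-free indecomposable ACM bundle $\sB$ which is, up to twist, a summand of $\sA_{\sE}$
or of $\sA_{\sE'}$. Then $\sE\cong\sE'$.
\end{theorem}
\begin{proof}
Both kernels are zero for $\sB=\sO_X$, so Lemma \ref{acm} and additivity give $V_\beta(\sA_{\sE})=V_{\beta'}(\sA_{\sE})$.
By (\ref{key}), $\beta_*e=0$. Hence $\beta'_*e=0$, and by (\ref{key}) again
$$\beta'=\sigma\beta+u\iota\quad\text{ for some }\sigma:\sE\to\sE',\ u:\sP^0\to\sE'.$$
Since $\HH(\sP^0)=0$, we get $\HH(\sigma)=\HH(\beta')\HH(\beta)^{-1}$. By symmetry there is $\tau:\sE'\to\sE$ with
$\HH(\tau)=\HH(\beta)\HH(\beta')^{-1}$. By Lemma \ref{fitting}, $\tau\sigma$ and $\sigma\tau$ are automorphisms, so $\sigma$ is an
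isomorphism.
\end{proof}

\begin{remark}
If ACM summands are allowed, write $\sE=\sE_0\oplus\sC$ and $\sE'=\sE'_0\oplus\sC'$, where $\sC,\sC'$ are ACM and $\sE_0,\sE_0'$
have no ACM summands. The maps $\sigma$ and $\tau$ exist as before, and their components between $\sE_0$ and $\sE_0'$ are still
inverse on $\HH$. Hence $\sE_0\cong\sE_0'$.
\end{remark}

The same method gives the companion result, Theorem 1.11 of \cite{M-R2}. The assumption that $\sE'$ has no ACM summands is used in
the proof there, though it is not in the statement of the arXiv version. The map $0\to\sO_X$ shows that it is needed.

\begin{theorem}\label{iso2}
Let $\sE'$ be a bundle without ACM summands, with Horrocks datum $(\sF,\beta')$. Let $\sigma:\sE\to\sE'$ be a map of bundles such that
$\HH(\sigma)$ is bijective and $V_\sigma(\sB)=0$ for each non-free indecomposable ACM summand $\sB$ of $\sA_{\sE'}$. Then
$\sigma$ is a split surjection with ACM kernel.
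\end{theorem}
\begin{proof}
We first lift $\beta'$ to $\sE$, up to a map that factors through $\iota$. For $0\leq j\leq n-2$, let $\sigma$ act on the exact sequence
$$\Ext^j(\sP^j,-)\to\Ext^j(\sZ^j,-)\xrightarrow{\delta}\Ext^{j+1}(\sZ^{j+1},-)\to\Ext^{j+1}(\sP^j,-).$$
It is bijective on the last term, and also on the first when $j\geq1$. It is bijective on $\Ext^{n-1}(\sZ^{n-1},-)$, since
$\sZ^{n-1}$ is free. By the four lemma and descending induction it is surjective on $\Ext^1(\sZ^1,-)$. Now take $j=0$ and lift
$\delta\beta'$ to $\Ext^1(\sZ^1,\sE)$. The lift maps to zero in $\Ext^1(\sP^0,\sE)\cong\Ext^1(\sP^0,\sE')$, so it equals
$\delta\beta$ for some $\beta:\sF\to\sE$. Then $\sigma\beta=\beta'+u\iota$ for some $u$.

Let $e'$ be the class of the sequence (\ref{e}) for $\sE'$. By (\ref{key}), $\sigma_*\beta_*e'=0$. The hypotheses and Lemma
\ref{acm} give $V_\sigma(\sA_{\sE'})=0$, so $\beta_*e'=0$ and $\beta=\tau\beta'+v\iota$ for some $\tau:\sE'\to\sE$ and some $v$. Thus
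$\HH(\sigma\tau)\HH(\beta')=\HH(\beta')$, and $\sigma\tau$ is an automorphism by Lemma \ref{fitting}. So $\sigma$ is a split
surjection, and its kernel is ACM because $\HH(\sigma)$ is injective.
\end{proof}

Both theorems take Horrocks data as given. For completeness we show that they exist (compare \cite{Ho}, \cite{M-R2}), by an
induction of the kind used in \cite{A-B}.

\begin{proposition}
Every vector bundle $\sE$ on $X$ has a Horrocks datum.
\end{proposition}
\begin{proof}
For $0\leq m\leq n-1$ we construct an exact sequence $0\to\sF\to\sP^0\to\dots\to\sP^m\to0$ with the $\sP^j$ free, and a map
$\beta:\sF\to\sE$ which is bijective on $H^i_*$ for $1\leq i\leq m$. For $m=0$ take $\sF=0$. For $m>0$ choose an exact sequence of
bundles $0\to\sE\to\sP\to\sE_1\to0$ with $\sP$ free, and let $\sF_1\to\sE_1$ be given by the case $m-1$. After adding a free
summand to $\sF_1$, this map is onto on $H^0_*$. Put $\sM=\sP\times_{\sE_1}\sF_1$, so that $0\to\sE\to\sM\to\sF_1\to0$ is exact.
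Choose a free $\sP^0$ and a map $\sP^0\to\sM$ which is onto on $H^0_*$. Let $\sF$ be the kernel of the surjection
$\sP^0\to\sF_1$, and $\beta:\sF\to\sE$ the induced map.

For $2\leq i\leq m$, $H^i_*(\beta)$ is identified with the bijection $H^{i-1}_*(\sF_1)\to H^{i-1}_*(\sE_1)$. For $i=1$, note that
$H^0_*(\sF_1)\to H^0_*(\sE_1)\to H^1_*(\sE)$ is onto. So the connecting maps identify both $H^1_*(\sF)$ and $H^1_*(\sE)$ with the
cokernel of $H^0_*(\sM)\to H^0_*(\sF_1)$.
\end{proof}

We turn to the question of which kernels occur.

\begin{definition}{\rm(\cite{M-R2})}
Let $\sB$ be an ACM bundle. A class in $H^1(\sF(d)\otimes\sB^\vee)=\Ext^1(\sB(-d),\sF)$ is a $\sB$-socle element if its pull-back
along every map $\sO_X(a)\to\sB(-d)$ is zero. These classes span the graded module $H^1_*(\sF\otimes\sB^\vee)_{soc}$.
\end{definition}

\begin{theorem}\label{exist}{\bf(Existence)}
Let $\sF$ be a Horrocks data bundle, let $\sB_1,\dots,\sB_r$ be ACM bundles, and let $V_i\subseteq H^1_*(\sF\otimes\sB_i^\vee)$ be
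graded subspaces. There is a bundle $\sE$ with a Horrocks datum $(\sF,\beta)$ such that $V_\beta(\sB_i)=V_i$ for all $i$ if and only if
the following hold:
\begin{enumerate}
\item[(a)] $V_i\subseteq H^1_*(\sF\otimes\sB_i^\vee)_{soc}$ for all $i$;
\item[(b)] $s^*(V_j)_d\subseteq(V_i)_c$ for all $i,j,c,d$ and all maps $s:\sB_i(-c)\to\sB_j(-d)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary because pull-back commutes with push-out and $V_\beta(\sO_X)=0$. Conversely, the $V_i$ are
finite-dimensional since $n\geq2$. Choose a homogeneous basis of each, and list all the basis elements as
$v_\nu\in\Ext^1(\sC_\nu,\sF)$, where $\sC_\nu$ is a twist of the corresponding $\sB_i$. Together they define an extension
$$0\to\sF\xrightarrow{\beta}\sE\to\textstyle\bigoplus_\nu\sC_\nu\to0.$$
For any bundle $\sM$, the kernel of $\beta_*$ on $\Ext^1(\sM,\sF)$ consists of the sums $\sum s_\nu^*v_\nu$ with
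$s_\nu:\sM\to\sC_\nu$. For $\sM=\sB_i(-c)$ this kernel contains $(V_i)_c$, and equals it by (b). For $\sM=\sO_X(a)$ it is zero by
(a). So $H^1_*(\beta)$ is injective, and as the $\sC_\nu$ are ACM, $\HH(\beta)$ is bijective.
\end{proof}

\begin{remark}\label{ignore}\mbox{}
\begin{enumerate}
\item The extension is the one used in \cite{M-R2}, Theorem 1.15. That theorem is the case of the full socle modules, for which (b) is
automatic. Condition (b) says that the $V_i$ form a subfunctor of $\Ext^1(-,\sF)$, a point of view familiar from Auslander's
morphisms determined by objects (see \cite{Ri}).
\item Given (a), condition (b) holds when $s$ is a scalar multiple of the identity of $\sB_i(-c)$. It also holds when $s$ factors
through a free bundle, since $s^*$ then kills socle elements.
\end{enumerate}
\end{remark}

\section{Smooth Quadrics}

In the last two sections $k$ is algebraically closed. Let $\sQ_n\subset\mathbb P^{n+1}$ be a smooth quadric, in characteristic other
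than two. It has one spinor bundle $\Sigma_1$ for odd $n$ and two, $\Sigma_1$ and $\Sigma_2$, for even $n$. We use the following
standard facts (\cite{Kn}, \cite{B-E-H}, \cite{Ot}). The non-free indecomposable ACM bundles are the twists of the $\Sigma_i$. The
space $\Hom(\Sigma_i,\Sigma_j)$ is $k$ if $i=j$ and zero otherwise. For each $j$ there is an exact sequence
\begin{equation}\label{spin}
0\to\Sigma_{j'}(-1)\to\sO^{\oplus N}\to\Sigma_j\to0 .
\end{equation}

\begin{lemma}\label{spinmaps}
If $t\neq0$, every map $s:\Sigma_i\to\Sigma_j(t)$ factors through a free bundle.
\end{lemma}
\begin{proof}
If $t<0$, the product of $s$ with a non-zero section of $\sO(-t)$ is a map $\Sigma_i\to\Sigma_j$ which vanishes somewhere. So the
product is zero, and $s=0$. If $t>0$, the obstruction to lifting $s$ to $\sO(t)^{\oplus N}$ lies in
$\Ext^1(\Sigma_i,\Sigma_{j'}(t-1))$. The canonical bundle is $\sO(-n)$, so $\Sigma_i^\vee$ is ACM by Serre duality. Hence (\ref{spin})
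gives injections
$$\Ext^1(\Sigma_i,\Sigma_{j'}(t-1))\hookrightarrow\Ext^2(\Sigma_i,\Sigma_{j''}(t-2))\hookrightarrow\dots\hookrightarrow
\Ext^n(\Sigma_i,\Sigma_l(t-n))$$
for some $l$. The last space is dual to $\Hom(\Sigma_l,\Sigma_i(-t))$, which is zero by the first case.
\end{proof}

This gives Theorems 2.8 and 2.9 of \cite{M-R2}.

\begin{theorem}{\bf(Existence and uniqueness)}
Let $\sF$ be a Horrocks data bundle on $\sQ_n$, and let $V_i\subseteq H^1_*(\sF\otimes\Sigma_i^\vee)_{soc}$ be arbitrary graded
subspaces. Then some bundle $\sE$ has a Horrocks datum $(\sF,\beta)$ with $V_\beta(\Sigma_i)=V_i$ for all $i$. Any two such bundles
without ACM summands are isomorphic.
\end{theorem}
\begin{proof}
Condition (b) of Theorem \ref{exist} holds by Lemma \ref{spinmaps} and Remark \ref{ignore}. Uniqueness is Theorem \ref{iso}.
\end{proof}

\section{The Veronese Surface}

Let $\sV\cong\mathbb P^2$ be the Veronese surface in $\mathbb P^5$. Put $\sL=\sO_{\mathbb P^2}(1)$ and $\sU=\Omega^1_{\sV}\otimes\sL$.
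Twists refer to $\sO_{\sV}(1)=\sL^2$, so the tangent bundle is $\sT=\sU(1)$. Up to twist, $\sL$ and $\sU$ are the only non-free
indecomposable ACM bundles (see \cite{M-R2}, Section 3). By Theorem \ref{iso}, a bundle without ACM summands is therefore determined
by $\sF$, $V_\beta(\sL)$ and $V_\beta(\sU)$. The two kernels are linked by the Euler sequence
$$0\to\sO_{\sV}(-1)\to\sL(-1)^{\oplus3}\xrightarrow{(\pi_1,\pi_2,\pi_3)}\sU\to0,$$
and condition (b) becomes the constraint found in \cite{M-R2}, Theorem 3.2.

\begin{theorem}
Let $\sF$ be a Horrocks data bundle on $\sV$, and let $V\subseteq H^1_*(\sF\otimes\sL^\vee)_{soc}$ and
$W\subseteq H^1_*(\sF\otimes\sU^\vee)_{soc}$ be graded subspaces. Some bundle has a Horrocks datum $(\sF,\beta)$ with
$V_\beta(\sL)=V$ and $V_\beta(\sU)=W$ if and only if $\pi_\nu^*W\subseteq V$ for $\nu=1,2,3$.
\end{theorem}
\begin{proof}
The stated condition is a part of condition (b) of Theorem \ref{exist}, and we check that it implies the rest. Up to twist, the maps to
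consider go from $\sL(a)$ or $\sU(a)$ to $\sL$ or $\sU$. The endomorphisms of $\sL$ and of $\sU$ are scalars. Let $s$ be any other such map.

Suppose the target is $\sL$, and let $x_1,x_2,x_3$ be a basis of $H^0(\sL)$. Then $s$ is a section of $\sL^{-2a}$ with $a\neq0$, or of
$\sT\otimes\sL^{-2a}$. Over $k[x_1,x_2,x_3]$, the modules $\bigoplus_mH^0(\sL^m)$ and $\bigoplus_mH^0(\sT\otimes\sL^m)$ are generated
in degrees $0$ and $-1$ respectively. So in both cases $s=\sum x_\nu s_\nu$, that is, $s$ factors through $\sO_{\sV}^{\oplus3}$.

Suppose the target is $\sU$. The obstruction to lifting $s$ to $\sL(-1)^{\oplus3}$ lies in $H^1(\sL^{-3-2a})$, or in
$H^1(\Omega^1_{\sV}\otimes\sL^{-2a})$ with $a\neq0$. Both spaces are zero, so $s=\sum\pi_\nu s_\nu$. By the previous paragraph each
$s_\nu$ is a scalar or factors through a free bundle. Condition (b) now follows from $\pi_\nu^*W\subseteq V$ and Remark \ref{ignore}.
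\end{proof}

\end{document}
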